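\documentclass[pra,amsmath,amssymb,amsfonts,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bbm}

\newcommand{\M}{{\cal M}}
\newcommand{\I}{{\cal I}}
\newcommand{\J}{{\cal J}}
\newcommand{\G}{{\cal G}}
\newcommand{\T}{{\cal T}}
\newcommand{\PP}{{\cal P}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\tf}{{\mathfrak{T}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\vspace{1.5ex}\par\noindent\textbf{Proof }}%
    {\hspace*{\fill}$\Box$\vspace{1.5ex}\par}

\title{{\sc\Large A Short Proof of the Structure Theorem\\ for Infinitesimal Divisible Channels}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
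We give a short proof of the theorem of Wolf and Cirac that three
sets of finite-dimensional quantum channels have the same closure:
the channels that factor into pieces arbitrarily close to the
identity, the products of Markovian channels, and the elements of
continuous completely positive evolutions. A compactness argument
about a single factor replaces the estimates of the original proof.
It uses only that channels form a compact semigroup of matrices, and
so it also covers positive maps and channels with symmetries. An
explicit error bound for the Markovian approximation is derived
separately.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

The evolution of an open quantum system over a fixed period is
described by a \emph{quantum channel}. If the system obeys a Lindblad
master equation, possibly with a time-dependent generator, then
subdividing the period factors this channel into pieces as close to
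the identity as we like. The main structure theorem of Wolf and Cirac
\cite[Thm.~16]{WC} is a converse: a channel that has such
factorizations is a limit of products of Markovian channels, although
nothing is assumed about the form or the number of the factors.

The difficulty lies in this number. A channel at distance $\epsilon$
from the identity is within $O(\epsilon^2)$ of a Markovian one, but
there may be far more than $\epsilon^{-2}$ factors. The proof in
\cite{WC} controls the accumulated error with three auxiliary
results: a unitary correction that makes the approximating generator
purely dissipative (Lemma~1 there), a bound on such generators
computed from their standard form (Thm.~6), and a square-root bound
on the distance to a unitary, obtained from fidelity inequalities and
Uhlmann's theorem (Thm.~7). The $n$ factors are then taken to have
nearly equal determinants, and an estimate of order $n^{-1/2}$ is
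bootstrapped to order $n^{-1}$.

The purpose of this paper is to prove the full theorem without any of
these steps. The distance to the products of Markovian channels is
subadditive under concatenation, whereas $-\ln|\det|$ is additive.
If the theorem failed, there would therefore be single channels
arbitrarily close to the identity for which the first quantity
exceeds a fixed positive multiple of the second. A first-order
expansion around a well-chosen point rules this out. The paper is
arranged as follows:
\begin{itemize}
\item Sec.~\ref{sec:pre} fixes the notation, and Sec.~\ref{sec:det}
contains the one elementary lemma that we need.
\item Sec.~\ref{sec:inf} states and proves the structure theorem.
\item Sec.~\ref{sec:ext} contains two supplements, neither of which
is used in the proof. The first extends the theorem to all compact
matrix semigroups. The second gives an explicit error bound, which an
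argument by contradiction does not provide.
\end{itemize}

Several of the ideas have a history. For nonsingular stochastic
matrices the corresponding theorem is due to Johansen
\cite{Johansen}, building on Goodman's use of $-\ln\det$ as an
intrinsic time \cite{Goodman}. In that setting the reversible maps
form a finite group, while for channels they form a continuum. From
\cite{WC} we keep the use of the determinant and the idea of
splitting a reversible map off each factor. Our way of obtaining a
generator from rescaled logarithms, and a contradiction from that
generator, is modelled on von Neumann's proof that closed matrix
groups are Lie groups \cite{vN}. Such tangent vectors, and the
passage to the quotient by the reversible elements, are standard in
the Lie theory of semigroups \cite{HHL,Lawson}. The theorem of
\cite{WC} was put into that language in \cite{DHKS} (see also
\cite{EMDS}), and it underlies the criteria for infinitesimal
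divisibility in \cite{CG}. We are not aware of an earlier proof of it
other than the original one.

\section{Preliminaries}\label{sec:pre}

Let $\tf^+$ be the set of \emph{channels}, i.e., of completely
positive trace-preserving linear maps on the complex $d\times d$
matrices $\M_d$. A channel is determined by its action on the real
vector space of Hermitian matrices. We regard all maps as acting on
this space, so that their traces and determinants are real. Since the
dimension is finite, the sets studied below do not depend on the
choice of a norm. We use the operator norm $\|\cdot\|$ induced by the
trace norm $\|\cdot\|_1$.

Splitting a Hermitian matrix into its positive and negative parts,
$X=X_+-X_-$, gives
$\|T(X)\|_1\leq\tr\,T(X_+)+\tr\,T(X_-)=\|X\|_1$ for every channel $T$.
Thus $\|T\|\leq1$. As products and limits of channels are channels,
$\tf^+$ is a compact semigroup, and for $A,B,A',B'\in\tf^+$ we have
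\be\label{eq:tele}
\|AB-A'B'\|=\|(A-A')B+A'(B-B')\|\leq\|A-A'\|+\|B-B'\|\;.
\ee

As in \cite{WC}, a channel is \emph{Markovian} if it equals $e^L$ for
some $L$ with $e^{tL}\in\tf^+$ for all $t\geq0$. These $L$ are exactly
the Lindblad generators \cite{Lindblad,GKS}; their explicit form will
play no role. Let $\PP$ be the closure of the set of finite products
of Markovian channels. It is a compact subsemigroup of $\tf^+$ and
contains $\id$. By Eq.~(\ref{eq:tele}) the distance to it is
subadditive on channels:
\be\label{eq:f}
f(T):=\min_{M\in\PP}\|T-M\|\;,\qquad f(AB)\leq f(A)+f(B)\;.
\ee

\section{Determinants}\label{sec:det}

The powers of a channel $T$ are bounded, so $|\det T|\leq1$. On
invertible channels we therefore have a non-negative additive
function
\be\label{eq:h}
h(T):=-\ln|\det T|\;,\qquad h(AB)=h(A)+h(B)\;.
\ee
Its zeros in $\PP$ form the compact set
\be
\G:=\{U\in\PP:\ |\det U|=1\}\;,
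\ee
which contains $\id$. We will not have to identify its elements. It
suffices to know the following case of the classical fact that a
compact semigroup of invertible matrices is a group.

\begin{lemma}[Inverses]\label{lem:inv}
If $U\in\G$, then $U^{-1}$ is a channel.
\end{lemma}
\begin{proof}
By compactness $U^{m_j}\to W$ for some $m_1<m_2<\cdots$, and $W$ is
invertible since $|\det W|=1$. Hence the channels $U^{m_{j+1}-m_j-1}$
converge to $WW^{-1}U^{-1}=U^{-1}$.
\end{proof}

\section{Infinitesimal Divisible Channels}\label{sec:inf}

We now introduce the three sets compared in \cite{WC}. A
\emph{continuous completely positive evolution} is a continuous
family of channels $T(t,s)$, $0\leq s\leq t\leq t_0$, with
$T(s,s)=\id$ and $T(u,t)T(t,s)=T(u,s)$ for $s\leq t\leq
u$.\footnote{In \cite{WC} the first condition is written as
$T(s+\epsilon,s)\to\id$, which is equivalent by continuity. Values
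$T(t,s)$ with $t<s$ are irrelevant and may be set to $\id$.}

\begin{definition}[Infinitesimal divisibility]\label{def:inf}
Let $\I$ be the set of channels $T$ which, for every $\epsilon>0$, can
be written as a finite product $T=T_1\cdots T_n$ of channels with
$\|T_i-\id\|\leq\epsilon$. Let $\I'$ be defined in the same way with
Markovian factors $T_i$, and let $\J$ be the set of channels that
occur in a continuous completely positive evolution. The elements of
$\overline{\I}$ are called \emph{infinitesimal divisible}.
\end{definition}

Since $e^L=(e^{L/m})^m$ for all $m$, the set $\I'$ consists of all
finite products of Markovian channels. That is,
$\overline{\I'}=\PP$.

\begin{theorem}[Structure of infinitesimal divisible channels \cite{WC}]\label{thm:main}
In every finite dimension
$\overline{\I}=\overline{\I'}=\overline{\J}$. In particular, every
infinitesimal divisible channel is a limit of products of Markovian
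channels.
\end{theorem}
\begin{proof}
A product $e^{L_n}\cdots e^{L_1}$ of Markovian channels is the element
$T(n,0)$ of the evolution $T(t,s)=e^{a_nL_n}\cdots e^{a_1L_1}$, where
$a_j$ is the length of $[s,t]\cap[j-1,j]$. Hence $\I'\subseteq\J$.
Any evolution is uniformly continuous, so a fine partition of $[s,t]$
factors $T(t,s)$ into channels close to $\id$. Hence $\J\subseteq\I$.
As $\PP=\overline{\I'}$ is closed, it remains to prove
$\I\subseteq\PP$. Suppose that $T\in\I$ and $f(T)>0$.

\emph{(i) Selecting one factor.} A map at distance less than one from
$\id$ is invertible, and therefore so is $T$. We can thus fix $c>0$
with $f(T)>c\,h(T)$. Since $f$ is subadditive and $h$ is additive,
every factorization of $T$ into channels has a factor that satisfies
the same inequality. This gives invertible channels $S_k$, $k\geq2$,
with
\be\label{eq:bad}
\|S_k-\id\|\leq1/k\;,\qquad f(S_k)>c\,h(S_k)\geq0\;.
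\ee

\emph{(ii) Expanding around the nearest point of $\G$.} Let $U_k\in\G$
be closest to $S_k$ and put $\delta_k:=\|S_k-U_k\|$. From
$\id\in\G\subseteq\PP$ we get $0<f(S_k)\leq\delta_k\leq1/k$. By
Lemma~\ref{lem:inv}, $S_kU_k^{-1}$ is a channel within distance
$\delta_k\leq1/2$ of $\id$. The power series of the logarithm then
allows us to write
\be\label{eq:log}
S_k=e^{\delta_kL_k}\,U_k\;,\qquad\|L_k\|\leq2\;.
\ee
Pass to a subsequence along which $L_k\to L$. For every $t\geq0$ the
channels $(e^{\delta_kL_k})^{\lfloor t/\delta_k\rfloor}$ converge to
$e^{tL}$, which is therefore a channel. So $e^{\delta_kL}$ is
Markovian, and $M_k:=e^{\delta_kL}\,U_k$ belongs to $\PP$.
Consequently
\be\label{eq:small}
f(S_k)\leq\|S_k-M_k\|\leq\delta_k\|L_k-L\|+O(\delta_k^2)=o(\delta_k)\;.
\ee

\emph{(iii) Finding a nearer point.} Eqs.~(\ref{eq:bad}) and
(\ref{eq:small}) give $h(S_k)=o(\delta_k)$. On the other hand,
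Eq.~(\ref{eq:log}) and $\det e^A=e^{\tr A}$ give
$h(S_k)=-\delta_k\tr L_k$. Thus $\tr L=0$, so that $|\det M_k|=1$ and
$M_k\in\G$. By the choice of $U_k$ this forces
$\|S_k-M_k\|\geq\delta_k>0$, which contradicts Eq.~(\ref{eq:small})
for large $k$.
\end{proof}

\section{Other Semigroups and Error Bounds}\label{sec:ext}

\subsection{\bf Compact semigroups}

Complete positivity entered the proof only as part of the definition
of $\tf^+$. We may therefore replace channels by the elements of
another semigroup $\T$, and call $e^L$ Markovian if $e^{tL}\in\T$ for
all $t\geq0$.

\begin{theorem}[Compact semigroups]\label{thm:general}
Let $\T$ be a compact set of linear maps on a finite-dimensional real
vector space which contains $\id$ and is closed under products. Then
the sets of Def.~\ref{def:inf}, formed within $\T$, satisfy
$\overline{\I}=\overline{\I'}=\overline{\J}$.
\end{theorem}
\begin{proof}
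Take any norm $|\cdot|$ on the vector space. Every element of $\T$ is
a contraction for the norm $x\mapsto\max_{S\in\T}|Sx|$. With the
corresponding operator norm, Eq.~(\ref{eq:tele}) and all arguments
from there to the end of Sec.~\ref{sec:inf} apply unchanged.
\end{proof}

This covers the positive trace-preserving maps, for which
infinitesimal divisibility was also introduced in \cite{WC}. Further
examples are the channels with a prescribed fixed state, the channels
that are covariant under a given group, and the stochastic matrices.

\subsection{\bf An explicit approximation}

For channels one can also name the approximating product and bound
its error. We use the approximation $e^{S-\id}$ of a channel $S$ and
the purity bound on the determinant, both from \cite{WC} and rederived
here. The unitary correction comes from the polar decomposition of the
leading Kraus operator, as in \cite{CAE}.

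\begin{proposition}[Error bound]\label{prop:rate}
Let $T=T_1\cdots T_n$ be a product of channels with
$\|T_i-\id\|\leq\epsilon<1$. Let $U_i$ be a unitary conjugation
$\rho\mapsto V_i\rho V_i^\dagger$ closest to $T_i$, and put
$L_i:=T_iU_i^{-1}-\id$. Then $e^{L_i}$ and $U_i$ are Markovian, and
\be
\big\|T-e^{L_1}U_1\cdots e^{L_n}U_n\big\|\leq\frac{3\epsilon}{d}\,h(T)\;.
\ee
\end{proposition}
\begin{proof}
We first show that every invertible channel $S$ is within $6h(S)/d$ of
a unitary conjugation. Diagonalizing the Choi matrix \cite{Choi} gives
$S(\rho)=\sum_aK_a\rho K_a^\dagger$ with
$\tr[K_a^\dagger K_b]=d\,p_a\delta_{ab}$, where
$p_1\geq p_2\geq\cdots$ are probabilities. The matrix
$\sum_aK_a\otimes\bar K_a$ of $S$ has squared Hilbert--Schmidt norm
$d^2\sum_ap_a^2\leq d^2p_1$. The arithmetic--geometric mean inequality
for its $d^2$ squared singular values yields
\be
p_1\geq|\det S|^{2/d^2}\geq1-2h(S)/d^2\;.
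\ee
Write $K_1=VP$ with $V$ unitary and $P\geq0$, and set
$Q:=\1-P^2=\sum_{a>1}K_a^\dagger K_a$. Then $0\leq\1-P\leq Q$ and
$\tr\,Q=d(1-p_1)\leq2h(S)/d$. For every density matrix $\rho$ we obtain
\be
\|S(\rho)-V\rho V^\dagger\|_1\leq\|P\rho P-\rho\|_1+\tr[Q\rho]
\leq3\,\tr\,Q\leq6h(S)/d\;.
\ee
This proves the claim, because the Hermitian matrices with
$\|X\|_1\leq1$ are convex combinations of density matrices and their
negatives.

It follows that $\|L_i\|\leq\|T_i-U_i\|\leq\min\{\epsilon,6h(T_i)/d\}$.
Each $U_i$ is generated by a Hamiltonian, and
$e^{tL_i}=e^{-t}\sum_m t^m(T_iU_i^{-1})^m/m!$ is a mixture of channels
for $t\geq0$. So $U_i$ and $e^{L_i}$ are Markovian. Since
$T_i=(\id+L_i)U_i$, Taylor's formula gives
\be
\|e^{L_i}U_i-T_i\|\leq\Big\|\int_0^1(1-t)\,e^{tL_i}L_i^2\,dt\Big\|
\leq\frac12\|L_i\|^2\leq\frac{3\epsilon}{d}\,h(T_i)\;.
\ee
Summing over $i$ with Eqs.~(\ref{eq:tele}) and (\ref{eq:h}) completes
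the proof.
\end{proof}

\section{Conclusion}

We have shown that the structure theorem for infinitesimal divisible
channels is a property of compact matrix semigroups. Comparing a
subadditive function with an additive one removes the number of
factors from the problem. Expanding around the nearest point of $\G$
then takes care of the directions in which the determinant does not
decrease.

Two questions are left open. The bound in Prop.~\ref{prop:rate} grows
as $\det T\to0$, and we do not know whether products of channels
$\epsilon$-close to the identity approach $\PP$ uniformly in the
determinant as $\epsilon\to0$. Moreover, Thm.~\ref{thm:main} concerns
closures. It does not decide which channels solve a master equation
with a piecewise continuous generator exactly, a problem raised in
\cite{WC}.

\begin{thebibliography}{20}

\bibitem{WC} M.M. Wolf, J.I. Cirac, {\it Dividing quantum channels},
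Commun. Math. Phys. {\bf 279}, 147 (2008); math-ph/0611057.
\bibitem{Johansen} S. Johansen, {\it A central limit theorem for finite
semigroups and its application to the imbedding problem for finite
state Markov chains}, Z. Wahrscheinlichkeitstheorie verw. Gebiete
{\bf 26}, 171 (1973).
\bibitem{Goodman} G.S. Goodman, {\it An intrinsic time for
non-stationary finite Markov chains}, Z. Wahrscheinlichkeitstheorie
verw. Gebiete {\bf 16}, 165 (1970).
\bibitem{vN} J. von Neumann, Math. Z. {\bf 30}, 3 (1929).
\bibitem{HHL} J. Hilgert, K.H. Hofmann, J.D. Lawson, {\it Lie Groups,
Convex Cones, and Semigroups}, Oxford University Press (1989).
\bibitem{Lawson} J.D. Lawson, {\it Ordered manifolds, invariant cone
fields, and semigroups}, Forum Math. {\bf 1}, 273 (1989).
\bibitem{DHKS} G. Dirr, U. Helmke, I. Kurniawan,
T. Schulte-Herbr\"uggen, Rep. Math. Phys. {\bf 64}, 93 (2009);
arXiv:0811.3906.
\bibitem{EMDS} F. vom Ende, E. Malvetti, G. Dirr,
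T. Schulte-Herbr\"uggen, {\it Exploring the limits of controlled
Markovian quantum dynamics with thermal resources}, arXiv:2303.01891
(2023).
\bibitem{CG} M.C. Caro, B.R. Graswald, {\it Necessary criteria for
Markovian divisibility of linear maps}, arXiv:2009.06666 (2020).
\bibitem{Lindblad} G. Lindblad, Commun. Math. Phys. {\bf 48}, 119
(1976).
\bibitem{GKS} V. Gorini, A. Kossakowski, E.C.G. Sudarshan, J. Math.
Phys. {\bf 17}, 821 (1976).
\bibitem{CAE} A. Carignan-Dugas, M. Alexander, J. Emerson, {\it A polar
decomposition for quantum channels}, Quantum {\bf 3}, 173 (2019);
arXiv:1904.08897.
\bibitem{Choi} M.D. Choi, Lin. Alg. Appl. {\bf 10}, 285 (1975).

\end{thebibliography}
\end{document}
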